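\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\cb}{\overset{\mathrm{cb}}{\simeq}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Preduals of hyperfinite type III algebras]{A complete invariant for preduals of hyperfinite type III algebras and the complexity of their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every hyperfinite type III von Neumann algebra with separable predual we attach a countably generated ideal of subsets of a fixed countable set. We prove that it is a complete invariant for the predual up to cb-isomorphism, and that this classification problem is Borel bireducible with equality of countably generated ideals on $\mathbb N$. Haagerup and Musat found a one-parameter family of hyperfinite type III$_0$-factors with pairwise non cb-isomorphic preduals. We show that every $\sigma$-compact quasi-order is realized exactly by the preduals of such a family. Hence these preduals cannot be classified by the orbits of a Polish group action, although the factors themselves can. For factors, cb-isomorphism of preduals is $F_\sigma$ in a suitable Polish topology, and it is strictly more complex than every $\sigma$-compact equivalence relation. By a theorem of Gao, Huang and Zhu, the results carry over to Banach space isomorphism of the $L_p$-spaces, $1\le p<\infty$, $p\neq2$.
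\end{abstract}

\maketitle

\section{Introduction and formulation of the main results}

All von Neumann algebras in this paper are non-zero and have separable preduals. In \cite{HM}, Haagerup and Musat asked when two hyperfinite factors $\M$ and $\N$ have completely isomorphic preduals ($\M_*\cb\N_*$). The semifinite case had been treated by Haagerup, Rosenthal and Sukochev \cite{HRS}. Haagerup and Musat separated it from the type III case. They characterized the class of the hyperfinite type III$_1$-factor by the existence of an invariant normal state on the flow of weights. Finally, they constructed hyperfinite type III$_0$-factors $\M^{(t)}$, $0\le t<2$, with pairwise non cb-isomorphic preduals.

Recently, Huang and Sukochev \cite{HuS} proved that type III and semifinite preduals differ even as Banach spaces. Gao, Huang and Zhu \cite{GHZ} then showed that two hyperfinite type III algebras have isomorphic $L_p$-spaces, $p\ne2$, exactly when there are equivariant Markov maps between their flows of weights in both directions (see {\bf 1.8} below). Applying this to the family $(\M^{(t)})$, they obtained $2^{\aleph_0}$ isomorphism classes.

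This criterion asks for the existence of operators between two flows. It does not attach an invariant to a single algebra, and it does not tell how the classes are arranged. On its face it only shows that the relation is analytic, and for general separable Banach spaces isomorphism is indeed a complete analytic equivalence relation \cite{FLR}. We give a complete invariant, and we replace the count of the classes by a determination of their complexity.

Write $\M\preceq\N$ if $\M_*$ is cb-isomorphic to a cb-complemented subspace of $\N_*$. A \emph{test} on a countable abelian group $G$ is a finite sequence $\ba=(a_1,\dots,a_n)$, $n\ge1$, of finitely supported functions $a_i:G\to\mathbb Q\cap[0,1]$ such that
\[ \sum_{g\in G}\max_i a_i(g)\le1. \]
Let $\mathbb T$ be the countable set of all tests on the dense subgroup $\log\mathbb Q_+$ of $\R$. Let $(Z(\widetilde\M),\theta)$ be the flow of weights of $\M$, and choose a faithful normal state $\omega$ on $Z(\widetilde\M)$. Put
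\[
r_\ba(\omega)=\Big\|\bigwedge_{i=1}^n\sum_s a_i(s)\,\omega\circ\theta_s\Big\|,\qquad
\I(\M)=\Big\{S\subseteq\mathbb T:\ \inf_{\ba\in S}r_\ba(\omega)>0\Big\},
\]
where $\bigwedge$ is the minimum in the lattice of hermitian normal functionals on the abelian algebra $Z(\widetilde\M)$. Thus $\I(\M)$ is the ideal of subsets of $\mathbb T$ generated by the sets $\{\ba:r_\ba(\omega)\ge1/k\}$, $k\ge1$. The test $(\frac12\delta_0,\frac12\delta_s)$ measures $\|\omega\circ\theta_s-\omega\|$, which is the quantity used in \cite{HM} to distinguish the factors $\M^{(t)}$.

Our main results are the following four theorems.

\begin{theorem}\label{thA}
Let $\M$ and $\N$ be hyperfinite type III von Neumann algebras. The ideal $\I(\M)$ does not depend on $\omega$, and
\[ \M\preceq\N\iff\I(\M)\subseteq\I(\N),\qquad \M_*\cb\N_*\iff\I(\M)=\I(\N). \]
\end{theorem}

Recall that a relation $P$ is \emph{Borel reducible} to a relation $P'$ if there is a Borel map $f$ with $xPy\Leftrightarrow f(x)P'f(y)$. Two relations are \emph{bireducible} if each reduces to the other. We give the von Neumann algebras on $\ell^2$ the Effros Borel structure, and we code countably generated ideals by sequences of generators.

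\begin{theorem}\label{thB}
On hyperfinite type III von Neumann algebras, the relation $\preceq$ is Borel bireducible with inclusion of countably generated ideals on $\mathbb N$, and cb-isomorphism of preduals is Borel bireducible with equality of such ideals.
\end{theorem}

The next result strengthens \cite[Theorem 1.3]{HM} and contains the main construction of the paper. A \emph{quasi-order} is a reflexive and transitive relation.

\begin{theorem}\label{thC}
Let $T$ be a Polish space, and let $\trianglelefteq$ be a quasi-order on $T$ which is a $\sigma$-compact subset of $T\times T$. There is a Borel family $(\M_t)_{t\in T}$ of hyperfinite type III$_0$-factors such that
\[ \M_s\preceq\M_t\iff s\trianglelefteq t,\qquad s,t\in T. \]
Consequently, $(\M_s)_*\cb(\M_t)_*$ if and only if $s\trianglelefteq t$ and $t\trianglelefteq s$.
\end{theorem}

For example, one may take the order of an interval, equality on an interval, or inclusion of subsets of $\mathbb N$ modulo finite sets. It is natural to guess that cb-isomorphism of preduals of hyperfinite factors is then bireducible with the largest $\sigma$-compact equivalence relation. This guess gives the right Borel class, but it is false.

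\begin{theorem}\label{thD}
{\rm(a)} The Borel structure on the set of hyperfinite type III-factors is generated by a Polish topology in which $\preceq$ and cb-isomorphism of preduals are $F_\sigma$ relations.

{\rm(b)} On hyperfinite type III$_0$-factors, cb-isomorphism of preduals is not Borel reducible to any $\sigma$-compact equivalence relation on a Polish space.
\end{theorem}

\begin{cor}\label{corE}
{\rm(a)} On hyperfinite type III$_0$-factors, cb-isomorphism of preduals is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.

{\rm(b)} Let $1\le p<\infty$, $p\ne2$. In all the statements above, $\M_*\cb\N_*$ may be replaced by Banach space isomorphism of $L_p(\M)$ and $L_p(\N)$. If $p<2$, then $\M\preceq\N$ may be replaced by isomorphic embeddability of $L_p(\M)$ in $L_p(\N)$.
\end{cor}

Isomorphism of von Neumann algebras, of separable $C^*$-algebras and of countable structures all reduce to orbit equivalence relations (see \cite{ST,EFP}). By (a), none of these kinds of objects can serve as a Borel complete invariant for the preduals.

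We now state the known results on which the proofs rest. Let $\widetilde\M$ be the continuous core of $\M$, with dual action $\theta$ and trace $\tau$, where $\tau\circ\theta_s=e^{-s}\tau$ (see \cite{Ta}). For $\phi\in\M_*^+$, let $h_\phi$ be the density of the dual weight of $\phi$, and put
\[ e_\phi=1_{(1,\infty)}(h_\phi),\qquad \widehat\phi(z)=\tau(e_\phi z),\quad z\in Z(\widetilde\M). \]
Then $\|\widehat\phi\|=\|\phi\|$, and the definition gives
\begin{equation}\label{rules}
\widehat{t\phi}=t\,\widehat\phi\circ\theta_{\log t},\qquad
\widehat{w\phi w^*}=\widehat\phi,\qquad
\widehat{\phi+\psi}=\widehat\phi+\widehat\psi .
\end{equation}
Here $t>0$, $w$ is a partial isometry with $w^*w\ge\mathrm{supp}\,\phi$, and $\psi$ has support orthogonal to that of $\phi$.

\medskip\noindent{\bf 1.6.} (Haagerup--Musat \cite[Proposition 2.9 and Theorem 2.10]{HM}.) Let $\M,\N$ be hyperfinite and properly infinite. Then $\M\preceq\N$ if and only if $\M$ embeds in $\N$ as the range of a normal conditional expectation. Moreover, $\M_*\cb\N_*$ if and only if $\M\preceq\N$ and $\N\preceq\M$.

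\medskip\noindent{\bf 1.7.} (Haagerup--St{\o}rmer \cite[Main Theorem]{HS}.) Let $\M$ be of type III. For $\phi,\psi\in\M_*^+$ one has $\inf_u\|u\phi u^*-\psi\|=\|\widehat\phi-\widehat\psi\|$, where $u$ runs over the unitaries of $\M$. The range of $\phi\mapsto\widehat\phi$ consists of all $\chi\in Z(\widetilde\M)_*^+$ such that $\chi\circ\theta_s\ge e^{-s}\chi$ for $s\ge0$.

\medskip\noindent{\bf 1.8.} (Gao--Huang--Zhu \cite[Theorem 1.1]{GHZ}.) Let $\M,\N$ be hyperfinite of type III. For $1\le p<2$, $L_p(\M)$ embeds isomorphically in $L_p(\N)$ if and only if there is a normal unital positive equivariant map $Z(\widetilde\N)\to Z(\widetilde\M)$. For $1\le p<\infty$, $p\ne2$, the two spaces are isomorphic if and only if such maps exist in both directions.

\medskip\noindent{\bf 1.9.} (\cite[Lemma 3.1]{GHZ}, based on \cite{JRX}.) A hyperfinite type III algebra has a faithful normal state $\phi$ and an increasing sequence of $\sigma^\phi$-invariant unital finite dimensional subalgebras with weak$^*$-dense union.

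\medskip\noindent{\bf 1.10.} The factors, the type III algebras and the hyperfinite algebras form Borel sets, and one can select in a Borel way a strong$^*$-dense sequence in the unit ball of each algebra \cite{Ef,Ni,HW}.

\medskip\noindent{\bf 1.11.} Every $\sigma$-compact equivalence relation on a Polish space is Borel reducible to the relation $x-y\in\ell^\infty$ on $\R^{\mathbb N}$ (Rosendal \cite{Ro}). The relation $E_1$ of eventual equality on $(\{0,1\}^{\mathbb N})^{\mathbb N}$ is not Borel reducible to the orbit equivalence relation of a Borel action of a Polish group (Kechris--Louveau \cite{KL}).

\medskip
Section 2 contains the proof of Theorem \ref{thA}. It relies on ideas from the comparison of statistical experiments, where $r_\ba$ is a Bayes risk. In Section 3 we show that ergodic actions of an arbitrary countable abelian group can be encoded in flows of weights. We use this freedom in Section 4 to prove Theorem \ref{thC}. The remaining results are proved in Section 5. For the standard facts from descriptive set theory we refer to \cite{Ke}.

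\section{Markov operators and a complete invariant}

For a standard probability space $(X,\omega)$, we view $L^1(X,\omega)$ as the space of finite real measures which are absolutely continuous with respect to $\omega$. A \emph{Markov operator} between two such spaces is a positive linear map which preserves the norm of positive elements. If a group acts non-singularly on $(X,\omega)$ and $(Y,\nu)$, we write
\[ (X,\omega)\to(Y,\nu) \]
if there is an equivariant Markov operator $L^1(X,\omega)\to L^1(Y,\nu)$. We let $X_\M$ denote the underlying space of the flow of weights, so that $L^1(X_\M)$ is the hermitian part of $Z(\widetilde\M)_*$.

Let $G$ be a countable abelian group acting on $(X,\omega)$. For a test $\ba$ on $G$ and $\rho\in L^1(X,\omega)_+$, put $a_i*\rho=\sum_ga_i(g)\,g\rho$ and
\begin{equation}\label{risk}
r_\ba(\rho)=\Big\|\bigwedge_i a_i*\rho\Big\|=\min_{(A_i)}\sum_i(a_i*\rho)(A_i),
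\end{equation}
where $(A_i)$ runs over the measurable partitions of $X$. Note that $0\le r_\ba(\rho)\le\|\rho\|$.

\begin{lemma}\label{mono}
Let $\rho,\rho'\ge0$, let $C\ge0$, and let $K$ be an equivariant Markov operator. Then
\[ r_\ba(\rho)\le r_\ba(K\rho),\qquad r_\ba(\rho)\le Cr_\ba(\rho')+\|(\rho-C\rho')_+\|. \]
\end{lemma}

\begin{proof}
The first inequality follows from $K(\bigwedge_i a_i*\rho)\le\bigwedge_i a_i*K\rho$. The second follows from $a_i*\rho\le C\,a_i*\rho'+(\max_ja_j)*(\rho-C\rho')_+$.
\end{proof}

The next result is a qualitative, equivariant form of the randomization criterion of Blackwell and Le Cam. The minimax argument and the averaging over F{\o}lner sets are classical in that setting; see \cite{LC,To}.

\begin{prop}\label{crit}
Let a countable abelian group $G$ act non-singularly on $(X,\omega)$ and $(Y,\nu)$. The following are equivalent:
\begin{enumerate}
\item $(X,\omega)\to(Y,\nu)$.
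\item For every $\varepsilon>0$ there is $C>0$ such that $r_\ba(\omega)\le Cr_\ba(\nu)+\varepsilon$ for all tests $\ba$.
\item For every set $S$ of tests, $\inf_{\ba\in S}r_\ba(\omega)>0$ implies $\inf_{\ba\in S}r_\ba(\nu)>0$.
\end{enumerate}
If the action on $X$ is ergodic, it suffices to require {\rm(2)} for $\varepsilon=\frac12$.
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$ follows from Lemma \ref{mono}, because $\|(K\omega-C\nu)_+\|\to0$ as $C\to\infty$. The implication $(2)\Rightarrow(3)$ is clear. For $(3)\Rightarrow(2)$, take $S=\{\ba:r_\ba(\omega)\ge\varepsilon\}$ and choose $C$ with $Cr_\ba(\nu)\ge1$ on $S$.

Suppose now that the inequality in (2) holds for one pair $(\varepsilon,C)$. We claim that there is a positive equivariant contraction $K_\varepsilon:L^1(X,\omega)\to L^1(Y,\nu)$ with $\|K_\varepsilon\omega\|\ge1-\varepsilon$.

Fix a non-empty finite set $F\subseteq G$. For a Markov operator $K$, not necessarily equivariant, and a family $b=(b_g)_{g\in F}$ in $L^\infty(Y)$ with $0\le b_g\le1$, put
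\[ \Phi(K,b)=\frac1{|F|}\sum_{g\in F}\langle Kg\omega-Cg\nu,b_g\rangle. \]
Assume first that the $b_g$ are simple with rational values. Write $b_g=|F|\sum_ia_i(g)1_{B_i}$, where $(B_i)$ is a finite partition of $Y$ into non-null sets, and put $a_i=0$ off $F$. Then $\ba=(a_i)$ is a test. Let $(A_i)$ attain the minimum in \eqref{risk} for $\omega$, and define $K\rho=\sum_i\rho(A_i)\,\nu(\,\cdot\mid B_i)$. Then
\[ \Phi(K,b)=\sum_i(a_i*\omega)(A_i)-C\sum_i(a_i*\nu)(B_i)\le r_\ba(\omega)-Cr_\ba(\nu)\le\varepsilon. \]
By uniform approximation, $\inf_K\Phi(K,b)\le\varepsilon$ for every $b$. The families $b$ form a weak$^*$-compact convex set, and $\Phi$ is affine in each variable and weak$^*$-continuous in $b$. The minimax theorem therefore gives $\inf_K\sup_b\Phi(K,b)\le\varepsilon$.

Apply this to the terms of a F{\o}lner sequence $(F_n)$, and choose $K_n$ with $\sup_b\Phi(K_n,b)\le\varepsilon+1/n$. The Markov operators $L_n=|F_n|^{-1}\sum_{g\in F_n}g^{-1}K_ng$ satisfy $\|gL_n-L_ng\|\to0$ for all $g\in G$, and
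\[ \langle L_n\omega-C\nu,b\rangle\le\varepsilon+1/n,\qquad b\in L^\infty(Y),\ 0\le b\le1. \]
Let $L:L^1(X,\omega)\to L^\infty(Y)^*$ be their pointwise weak$^*$ limit along a free ultrafilter. Let $K_\varepsilon\rho$ be the normal part of $L\rho$. Then $K_\varepsilon$ is a positive equivariant contraction. The singular part of the state $L\omega$ is concentrated on sets of arbitrarily small $\nu$-measure. Since $\langle L\omega,1_B\rangle\le C\nu(B)+\varepsilon$ for every $B$, this singular part has norm at most $\varepsilon$. The claim follows.

If (2) holds, put $K=\sum_{n\ge1}2^{-n}K_{1/n}$. The $G$-invariant function $z=K^*1$ satisfies $\omega(\{z>0\})\ge1-1/n$ for every $n$, so $z>0$ almost everywhere. The map $\rho\mapsto K(z^{-1}\rho)$, defined when $z$ is bounded below on the support of $\rho$, extends to an equivariant Markov operator. If $X$ is ergodic, then $K_{1/2}^*1$ is already a non-zero constant, and a multiple of $K_{1/2}$ is a Markov operator.
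\end{proof}

We need the operator space counterpart of {\bf 1.8}, for which we claim no novelty. Its first half comes from the proof of \cite[Theorem 3.5]{HM}. Its second half extends the construction in that proof, and corresponds to \cite[Section 3]{GHZ}. We include the argument because {\bf 1.8} is stated for Banach spaces.

\begin{prop}\label{flow}
Let $\M,\N$ be hyperfinite of type III. Then $\M\preceq\N$ if and only if $X_\M\to X_\N$.
\end{prop}

\begin{proof}
Suppose that $\M\preceq\N$. By {\bf 1.6} we may assume that $\M\subseteq\N$, with a normal conditional expectation $E$. The support $e$ of $E$ commutes with $\M$, and $x\mapsto E(x)e$ is a faithful normal expectation of $e\N e$ onto $\M e\cong\M$. It extends to an equivariant normal expectation between the continuous cores, which maps center into center by the bimodule property. The core of $e\N e$ is $e\widetilde\N e$. Composing with $z\mapsto ze$, we obtain a normal unital positive equivariant map $Z(\widetilde\N)\to Z(\widetilde\M)$. Its preadjoint shows that $X_\M\to X_\N$.

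Conversely, let $K:L^1(X_\M)\to L^1(X_\N)$ be an equivariant Markov operator. Choose $\phi$ and subalgebras $D_1\subseteq D_2\subseteq\cdots$ of $\M$ as in {\bf 1.9}, and let $P_n:\M\to D_n$ be the $\phi$-preserving expectations. Consider pairs $(\pi,E)$, where $\pi:D_n\to\N$ is a unital $*$-homomorphism sending non-zero projections to projections equivalent to $1$, and $E:\N\to D_n$ is a normal unital completely positive map with $E\pi=\mathrm{id}$. Call such a pair \emph{$n$-admissible} if
\begin{equation}\label{adm}
\widehat{\rho\circ E}=K\,\widehat{\rho\circ P_n},\qquad\rho\in(D_n)_*^+.
\end{equation}

Fix matrix units $(e^v_{ij})$ for the simple summands of $D_n$, and let $\rho_v$ be the state supported by $e^v_{11}$. Since $\pi(D_n)$ lies in the multiplicative domain of $E$, the pairs under consideration are exactly those of the form
\[ \pi(e^v_{ij})=s_{vi}s_{vj}^*,\qquad E(x)=\sum_{v,i,j}\psi_v(s_{vi}^*xs_{vj})\,e^v_{ij}. \]
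Here the $s_{vi}\in\N$ are isometries with $\sum_{v,i} s_{vi}s_{vi}^*=1$, and the $\psi_v$ are normal states on $\N$. Every $\rho\in(D_n)_*^+$ is an orthogonal sum of multiples of unitary conjugates of the $\rho_v$. By \eqref{rules} and the equivariance of $K$, condition \eqref{adm} is therefore equivalent to $\widehat{\psi_v}=K\,\widehat{\rho_v\circ P_n}$ for all $v$. So $n$-admissible pairs exist, by {\bf 1.7}.

Let $(\pi',E')$ be a second $n$-admissible pair, with data $s'_{vi}$ and $\psi'_v$. By {\bf 1.7} there are unitaries $u_v$ with $u_v\psi_v'u_v^*$ arbitrarily close to $\psi_v$. The unitary $u=\sum_{v,i}s_{vi}u_v(s'_{vi})^*$ then satisfies $u\pi'(\cdot)u^*=\pi$, and $E'(u^*\cdot u)$ is arbitrarily close to $E$ in norm.

If $(\pi,E)$ is $(n+1)$-admissible, then $(\pi|_{D_n},P_nE)$ is $n$-admissible. Hence we can choose $n$-admissible pairs $(\pi_n,E_n)$ inductively so that
\[ \pi_{n+1}|_{D_n}=\pi_n,\qquad\|P_nE_{n+1}-E_n\|\le2^{-n}. \]
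The norm limits $F_n=\lim_kP_nE_k$ are normal, and $P_nF_{n+1}=F_n$. The functionals $\rho\circ P_n$, $\rho\in(D_n)_*$, $n\ge1$, are dense in $\M_*$. Thus $F_n$ converges pointwise weak$^*$ to a normal unital completely positive map $F:\N\to\M$, and $F\pi_n=\mathrm{id}_{D_n}$ for all $n$.

The algebras $\pi_n(D_n)$ lie in the multiplicative domain of $F$, so they commute with the support $e$ of $F$. Let $\mathcal Q\subseteq e\N e$ be the von Neumann algebra generated by the algebras $e\pi_n(D_n)$. Then $F|_{\mathcal Q}$ is a faithful normal $*$-homomorphism whose range contains every $D_n$. It is therefore an isomorphism onto $\M$. Thus $\mathrm{id}_\M=F\circ(F|_{\mathcal Q})^{-1}$ factors through $\N$ by normal complete contractions, and $\M\preceq\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
The flow acts continuously on $L^1(X_\M)$, so an operator which is equivariant for $\log\mathbb Q_+$ is equivariant for $\R$. Proposition \ref{crit}, applied to the identity operator, shows that $\I(\M)$ is independent of $\omega$. The first equivalence follows from Propositions \ref{crit} and \ref{flow}. The second then follows from {\bf 1.6}.
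\end{proof}

Next we express the numbers $r_\ba$ in terms of the algebra itself, and deduce that they are Borel functions. Fix a faithful normal state on $B(\ell^2)$. Let $\phi_\M$ be its restriction to $\M$, and put $\omega_\M=\widehat{\phi_\M}$.

\begin{lemma}\label{borel}
If $\M$ is of type III, then $\omega_\M$ is faithful. For every $\ba\in\mathbb T$, the function $\M\mapsto r_\ba(\omega_\M)$ is Borel on the set of type III algebras.
\end{lemma}

\begin{proof}
Let $\phi=\phi_\M$. The support $z$ of $\widehat\phi$ is the central support of $e_\phi$. Since $\theta_s(e_\phi)=1_{(e^s,\infty)}(h_\phi)$, the projections $\theta_s(z)$ increase to $1$ as $s$ decreases to $-\infty$. The flow of weights of a type III algebra is conservative, so this monotone family is constant. Hence $z=1$.

For positive normal functionals $\phi_1,\dots,\phi_n$ on a type III algebra we have
\begin{equation}\label{intr}
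\Big\|\bigwedge_i\widehat{\phi_i}\Big\|=\sup_{\psi,u_1,\dots,u_n}\Big(\|\psi\|-\sum_i\|(\psi-u_i\phi_iu_i^*)_+\|\Big),
\end{equation}
where $\psi$ is a positive normal functional and the $u_i$ are unitaries. Indeed, $2\|\rho_+\|=\|\rho\|+\rho(1)$ for hermitian $\rho$. So by {\bf 1.7} the right hand side equals
\[ \sup_\psi\Big(\|\widehat\psi\|-\sum_i\|(\widehat\psi-\widehat{\phi_i})_+\|\Big). \]
This is at most the left hand side, because $\widehat\psi\le\bigwedge_i\widehat{\phi_i}+\sum_i(\widehat\psi-\widehat{\phi_i})_+$. Equality holds when $\widehat\psi=\bigwedge_i\widehat{\phi_i}$, and such a $\psi$ exists by {\bf 1.7}.

Given $\ba\in\mathbb T$, choose $k\ge1$ such that all the numbers $ka_i(s)e^{-s}$ are integers. Let $d_i$ be a finite rank positive operator having $e^s$ as an eigenvalue of multiplicity $ka_i(s)e^{-s}$, for each $s$, and no other non-zero eigenvalue. The algebra $\M\bar\otimes B(\ell^2)$ has the same flow as $\M$. By \eqref{rules}, the functionals $\phi_i=\phi\otimes\mathrm{Tr}(d_i\,\cdot)$ satisfy $\widehat{\phi_i}=k\sum_sa_i(s)\,\omega_\M\circ\theta_s$. So \eqref{intr} computes $kr_\ba(\omega_\M)$.

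It suffices to let $\psi$ run over the restrictions of a fixed countable dense set of positive normal functionals on $B(\ell^2\otimes\ell^2)$, and $u_i$ over a strongly dense sequence of unitaries. By {\bf 1.10} this sequence can be chosen in a Borel way, and then each term of the supremum is a Borel function of $\M$.
\end{proof}

\section{From actions of abelian groups to type III$_0$-factors}

The factors in \cite{HM} come from the suspension of an odometer, observed along its rigidity times. We add a cocycle which makes a prescribed abelian group appear as a set of limits along such times.

\begin{prop}\label{transfer}
Let a countable abelian group $G$ act in a Borel way on a standard Borel space $W$. Let $(\omega_t)_{t\in T}$ be a Borel family of quasi-invariant ergodic probability measures on $W$. There is a Borel family $(\M_t)_{t\in T}$ of hyperfinite type III$_0$-factors such that
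\[ \M_s\preceq\M_t\iff(W,\omega_s)\to(W,\omega_t). \]
\end{prop}

\begin{proof}
We first construct the flows. Let $Z=\varprojlim\Z/n!\Z$, with Haar measure $\zeta$. Let $(g_n)_{n\ge1}$ list every element of $G$ infinitely often, and define $h_n\in G$ recursively by
\[ \sum_{k\le n}\frac{n!}{k!}\,h_k=g_n. \]
For $z\ne0$, let $c(z)$ be the sum of the finitely many $h_n$ for which $z\in n!Z$, and put $c(0)=0$. Define $S(z,w)=(z+1,c(z)w)$ on $Z\times W$. Let $\sigma$ be the suspension of $S$ with constant ceiling $1$. It acts on $X=[0,1)\times Z\times W$ and is non-singular for each of the measures $\nu_t=dy\times\zeta\times\omega_t$.

The set of $z$ for which one of $z,z+1,\dots,z+n!-1$ lies in $(n+1)!Z$ has measure $1/(n+1)$. Outside this set,
\[ \sum_{l=0}^{n!-1}c(z+l)=g_n,\qquad\text{so that}\qquad S^{n!}(z,w)=(z+n!,g_nw). \]
Also, $n!\to0$ in $Z$. Testing on product measures, we conclude that for every $g\in G$ and $t\in T$,
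\begin{equation}\label{limit}
\sigma_{n!}\to\mathrm{id}\otimes g\quad\text{strongly on }L^1(X,\nu_t),\quad\text{as }n\to\infty\text{ with }g_n=g.
\end{equation}
By \eqref{limit}, a $\sigma$-invariant function is $G$-invariant. It therefore depends only on $(y,z)$, and so it is constant. Thus $\sigma$ is ergodic on $(X,\nu_t)$. Its orbits are null sets, since $\zeta$ has no atoms.

If $K:L^1(W,\omega_s)\to L^1(W,\omega_t)$ is a $G$-equivariant Markov operator, then $\mathrm{id}\otimes K$ commutes with $\sigma$. Conversely, a $\sigma$-equivariant Markov operator $K':L^1(X,\nu_s)\to L^1(X,\nu_t)$ commutes with every $\mathrm{id}\otimes g$, by \eqref{limit}. Sending $\rho$ to the $W$-marginal of $K'(dy\times\zeta\times\rho)$ then gives a $G$-equivariant Markov operator. Hence
\[ (X,\nu_s)\to(X,\nu_t)\iff(W,\omega_s)\to(W,\omega_t). \]

By Krieger's theorem \cite{Kr}, $(X,\nu_t,\sigma)$ is the flow of weights of a hyperfinite type III$_0$-factor $\M_t$. Proposition \ref{flow} gives the asserted equivalence.

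To see that $\M_t$ can be chosen in a Borel way, we recall a standard model. Fix an ergodic transformation $\gamma$ of type III$_1$ of a space $(\Omega,\lambda)$. Let $\ell(y)$ and $\ell_t(q,x)$ be the logarithms of the Radon--Nikodym derivatives $d(\lambda\circ\gamma)/d\lambda$ and $d(\nu_t\circ\sigma_q)/d\nu_t$. Let $\Z\times\mathbb Q$ act on $(X\times\Omega\times\R,\ \nu_t\times\lambda\times e^udu)$ by the commuting maps
\[ (x,y,u)\mapsto(x,\gamma y,u-\ell(y)),\qquad(x,y,u)\mapsto(\sigma_qx,y,u+q-\ell_t(q,x)),\quad q\in\mathbb Q. \]
The first map preserves the measure and the second multiplies it by $e^q$. It follows that the action is essentially free.

Let $v$ be the additional real coordinate of the Maharam extension. Since $\gamma$ is of type III$_1$, the $\Z$-invariant functions are the functions of $(x,v)$. Among these, the $\mathbb Q$-invariant ones are the functions of $\sigma_vx$. Hence the crossed product is a hyperfinite factor with flow $\sigma$, up to a convention for the direction of time, which does not affect the relation $\to$. The functions $\ell_t$ can be chosen jointly Borel in $t$. The Hilbert spaces and the canonical generators of the crossed products then form Borel fields over $T$, and a Borel choice of orthonormal bases completes the proof.
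\end{proof}

\section{Realization of $\sigma$-compact quasi-orders}

The main step is to turn a closed directed graph into a family of ergodic actions. Passing along an edge should be possible with a small error, while passing between vertices not joined by a path should force a definite error. We represent a vertex by a random chain with prescribed boundary. The idea of measuring distances by such chains is familiar from transportation metrics and from the quotients of the Hamming cube by linear codes in \cite{KN}.

Fix an integer $m\ge2$, and put
\[ q=32m^4,\qquad Q=\Z/q\Z,\qquad A=(\Z/m\Z)^Q. \]
For $a\in\Z/m\Z$, let $[a]\in\{0,\dots,m-1\}$ be its representative. For $v\in A$, let $\#v$ be the size of the support of $v$, and put
\[ |v|=\sum_{c\in Q}[v(c)],\qquad\bar v=\sum_{c\in Q}v(c)\in\Z/m\Z. \]
Then $\#v\le|v|$ and $[\bar v]\le|v|$. We order $A$ by declaring $v\le v'$ if $[v(c)]\le[v'(c)]$ for all $c$. For $h\in Q$, let $(\tau_hv)(c)=v(c-h)$.

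\begin{lemma}\label{spread}
Let $v_0,v_1,\dots,v_n\in A$ satisfy $\sum_{i=1}^n[\bar v_i]\ge m/2$. Let $h_1,\dots,h_n$ be independent and uniformly distributed in $Q$. Then $\Sigma=v_0+\sum_{i=1}^n\tau_{h_i}v_i$ satisfies $\mathbb P(|\Sigma|\ge m/2)\ge1/4$.
\end{lemma}

\begin{proof}
Assume instead that $\mathbb P(|\Sigma|<m/2)>3/4$. Let $I\subseteq\{1,\dots,n\}$. Replace the $h_i$, $i\in I$, by independent copies $h_i'$ and subtract the two sums. This gives
\begin{equation}\label{resample}
\mathbb P\Big(\#\sum_{i\in I}(\tau_{h_i}v_i-\tau_{h_i'}v_i)<m\Big)>\frac12.
\end{equation}
Taking $I=\{i\}$, we see that $\#(\tau_hv_i-v_i)<m$ for more than half of all $h\in Q$. Every element of $Q$ is a sum of two such elements, so $\#(\tau_hv_i-v_i)<2m$ for all $h$. Averaging over $h$, we find $c\in Q$ such that $v_i$ differs from the constant $v_i(c)$ at fewer than $2m$ points.

Subtract this constant from $v_i$ and add it to $v_0$. This does not change $\Sigma$, and it does not change $\bar v_i$ because $m$ divides $q$. After discarding zero terms, we may thus assume that $1\le\#v_i<2m$ for $1\le i\le n$.

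The supports of two independent translates of such vectors meet with probability at most $4m^2/q$. Suppose that $n\ge m$, and take $|I|=m$. The $2m$ translates in \eqref{resample} have pairwise disjoint supports with probability at least $1-2m^2\cdot4m^2/q=3/4$. In that case their signed sum has support of size at least $2m$, which contradicts \eqref{resample}.

Hence $n<m$. Since $|\Sigma|<m/2$ with positive probability, we have $\#v_0<2m^2+m/2\le3m^2$. So the vectors $v_0,\tau_{h_1}v_1,\dots,\tau_{h_n}v_n$ have pairwise disjoint supports with probability at least
\[ 1-\Big(\frac{m^2}2\cdot4m^2+m\cdot2m\cdot3m^2\Big)\Big/q=\frac34. \]
On this event, $|\Sigma|\ge\sum_{i\ge1}|v_i|\ge\sum_{i\ge1}[\bar v_i]\ge m/2$. This contradicts our assumption.
\end{proof}

\begin{prop}\label{graph}
Let $T=\{0,1\}^{\mathbb N}$, let $R\subseteq T\times T$ be closed, and let $m\ge2$. There are a countable abelian group $H$, a Borel action of $H$ on a standard Borel space $Y$, and a Borel family $(\omega_t)_{t\in T}$ of quasi-invariant ergodic probability measures on $Y$ with the following properties.
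\begin{enumerate}
\item[(a)] For all $s,t\in T$ there is an equivariant Markov operator $K:L^1(Y,\omega_s)\to L^1(Y,\omega_t)$. If $(s,t)\in R$, it can be chosen so that $\|K\omega_s-\omega_t\|\le2/m$.
\item[(b)] If $s\ne t$ and there is no finite directed $R$-path from $s$ to $t$, then there is a test $\ba$ on $H$ with $r_\ba(\omega_t)\le1/m$ and $r_\ba(\omega_s)\ge1/50$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: chains.} Add a new vertex $*$, and let $\Gamma=R\cup(\{*\}\times T)$. This is a compact set of directed edges, none of which ends at $*$. Truncating the vertices to their first $N$ coordinates, we obtain a finite directed graph with vertex set $V_N=\{0,1\}^N\cup\{*\}$ and edge set $\Gamma_N$. We identify each edge in $\Gamma_N$ with the clopen subset of $\Gamma$ lying over it.

Let $\C=\varprojlim A^{\Gamma_N}$ be the compact abelian group of finitely additive $A$-valued measures on the clopen subsets of $\Gamma$. Define a continuous homomorphism $\partial:\C\to\varprojlim(\Z/m\Z)^{V_N}$ by
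\[ (\partial\pi)_N=\sum_{e=(i,j)\in\Gamma_N}\overline{\pi(e)}\,(\delta_j-\delta_i). \]
For $e\in\Gamma$ and $c\in Q$, let $\delta_{e,c}\in\C$ be the point mass at $e$ with value $1_{\{c\}}\in A$. Then $\partial\delta_{(s,t),c}=\delta_t-\delta_s$. Put
\[ \C_t=\{\pi\in\C:\partial\pi=\delta_t-\delta_*\}=\delta_{(*,t),0}+\ker\partial. \]

The countable group $C(\Gamma,Q)$ of locally constant functions acts on $\C$ by continuous automorphisms: $(h\pi)(U)=\tau_c\pi(U)$ whenever $h=c$ on the clopen set $U$. This action preserves $\partial$, and $h\delta_{e,c}=\delta_{e,c+h(e)}$. Let $H_0=C(\Gamma,Q)\times A$ act on $Y_0=\C\times A$ by $(h,b)(\pi,a)=(h\pi,a+b)$. Let $\lambda_t$ be the translate to $\C_t\times A$ of Haar measure on $\ker\partial\times A$. It is $H_0$-invariant and depends continuously on $t$. Finally, define
\[ \xi:Y_0\to A,\qquad\xi(\pi,a)=\pi(\Gamma)+a. \]

Suppose that $e=(s,t)\in R$. Choose $y=(\pi,a)$ with law $\lambda_s$, choose $c\in Q$ uniformly and independently, and put $y'=(\pi+\delta_{e,c},a)$. Then $y'$ has law $\lambda_t$, and the law of $(y,y')$ is $H_0$-invariant. Moreover, $\xi(y')=\xi(y)+1_{\{c\}}$, where $\xi(y)$ is uniform in $A$ and independent of $c$. Hence
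\begin{equation}\label{edge}
\mathbb P\big(\xi(y)\not\le\xi(y')\big)=1/m.
\end{equation}

\emph{Step 2: vertices not joined by a path.} Let $s,t$ be as in (b). There is $N$ such that $\Gamma_N$ contains no directed path of length between $0$ and $m$ from $s|N$ to $t|N$. Otherwise we could lift the edges of such paths to $R$ and pass to a limit as $N\to\infty$, which would give an $R$-path from $s$ to $t$. Consider the finite subgroup $F_0=Q^{\Gamma_N}\times A$ of $H_0$. We claim that
\begin{equation}\label{far}
\frac{|\{k\in F_0:\xi(ky)\not\le\xi(ky')\}|}{|F_0|}\ge\frac2{25}\qquad\text{for all }y\in\C_s\times A,\ y'\in\C_t\times A.
\end{equation}

Write $y=(\pi,a)$ and $y'=(\pi',a')$. For $e\in\Gamma_N$, put $v_e=(\pi'-\pi)(e)$ and $n_e=[\bar v_e]$. Then
\[ \sum_{e=(i,j)\in\Gamma_N}n_e(\delta_j-\delta_i)\equiv\delta_{t|N}-\delta_{s|N}\pmod m. \]
Suppose that $\sum_en_e<m/2$. At each vertex the two sides differ by less than $m/2+1\le m$, so they are equal as integers. Thus $(n_e)$ is a non-negative integer flow of value one from $s|N$ to $t|N$. Its support contains a directed path from $s|N$ to $t|N$ of length at most $\sum_en_e$, contrary to the choice of $N$. Hence $\sum_en_e\ge m/2$.

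For $k=(h,b)\in F_0$, the difference
\[ \Sigma(h)=\xi(ky')-\xi(ky)=a'-a+\sum_{e\in\Gamma_N}\tau_{h(e)}v_e \]
does not depend on $b$. By Lemma \ref{spread}, $|\Sigma(h)|\ge m/2$ for at least a quarter of all $h$. For fixed $h$, the element $\xi(ky)$ runs through $A$ as $b$ does. So the proportion of $b$ with $\xi(ky)\le\xi(ky')$ is
\[ \prod_{c\in Q}\Big(1-\frac{[\Sigma(h)(c)]}m\Big)\le e^{-|\Sigma(h)|/m}. \]
Since $\frac14(1-e^{-1/2})>\frac2{25}$, this proves \eqref{far}.

\emph{Step 3: the measures $\omega_t$.} Let $B=(\Z/2\Z)^{Q\times\{1,\dots,m-1\}}$. For $a\in A$, let $U_a\subseteq B$ be the subgroup of elements supported in $\{(c,i):i\le[a(c)]\}$. Then $U_a\subseteq U_{a'}$ if and only if $a\le a'$. Let $H_1=H_0\times B$ act on $Y_1=Y_0\times B^{H_0}$ by
\[ (k,\beta)(y,\eta)=\big(ky,(\eta_{l+k}+\beta)_{l\in H_0}\big). \]
The product $\mu_t$ of $\lambda_t$ and Haar measure on $B^{H_0}$ is invariant. The function
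\[ f(y,\eta)=[B:U_{\xi(y)}]\;1_{U_{\xi(y)}}(\eta_0) \]
has integral $1$ in the variable $\eta$, for every $y$.

To obtain ergodicity, put $Y=Y_1^{\Z}$ and $H=H_1\times\Z$, where $H_1$ acts diagonally and $\Z$ acts by the shift. The product measure $\mu_t^{\Z}$ is $H$-invariant and ergodic. We regard $f$ as a function of the zeroth coordinate of $Y$, and define
\[ \omega_t=\Big(\Big(1-\frac1m\Big)f+\frac1m\Big)\mu_t^{\Z}. \]
This is a probability measure equivalent to $\mu_t^{\Z}$, and it depends on $t$ in a Borel way.

\emph{Step 4: proof of {\rm(a)}.} Every $H$-invariant coupling of $\mu_s^{\Z}$ and $\mu_t^{\Z}$ defines an equivariant Markov operator, by conditional expectation of densities on the second coordinate. The product coupling gives the first assertion.

Let $(s,t)\in R$, and take $(y,y')$ as in Step 1. Choose $\eta$ independently according to Haar measure. Given these, choose independent elements $u_l$, $l\in H_0$, with $u_l$ uniform in $U_{\xi(ly')}$, and put $\eta_l'=\eta_l+u_l$. Then $\eta'$ is Haar distributed and independent of $(y,y',u)$. So $x=(y,\eta)$ and $x'=(y',\eta')$ form an $H_1$-invariant coupling of $\mu_s$ and $\mu_t$.

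Given $(y,x')$, the element $\eta_0$ is uniform in the coset $\eta_0'+U_{\xi(y')}$. Therefore
\[ \mathbb E[f(x)\mid y,x']=f(x')\qquad\text{on the event }\{\xi(y)\le\xi(y')\}. \]
Both $f(x)$ and $f(x')$ have conditional mean $1$ given $(y,y')$. By \eqref{edge}, it follows that $\|\mathbb E[f(x)\mid x']-f(x')\|_1\le2/m$. The product of independent copies of this coupling, indexed by $\Z$, is $H$-invariant. It gives an operator $K$ with $\|K\omega_s-\omega_t\|\le2/m$.

\emph{Step 5: proof of {\rm(b)}.} Take $F_0$ from Step 2, and let $F=F_0\times B\subseteq H_1$. For $x'=(y',\eta')$ with $y'\in\C_t\times A$, define
\[ a_{x'}(g)=\begin{cases}1/|F|&\text{if }g\in F\text{ and }f(g^{-1}x')=0,\\0&\text{otherwise.}\end{cases} \]
Only finitely many distinct functions arise in this way, and they form a test $\ba$. For any $w\in T$, the density of $a_{x'}*(f\mu_w^{\Z})$ with respect to $\mu_w^{\Z}$, at a point with zeroth coordinate $x$, is
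\[ D(x,x')=\frac1{|F|}\sum_{g\in F}f(gx)\,1_{\{f(gx')=0\}}. \]
Since $D(x',x')=0$, we have $r_\ba(f\mu_t^{\Z})=0$. Lemma \ref{mono} gives $r_\ba(\omega_t)\le1/m$.

Now let $x=(y,\eta)$ with $y\in\C_s\times A$, and fix $k\in F_0$. The function $\beta\mapsto f((k,\beta)x)$ has mean $1$ on $B$, and it is a multiple of the indicator function of a coset of $U_{\xi(ky)}$. The corresponding function for $x'$ is supported by a coset of $U_{\xi(ky')}$. If $\xi(ky)\not\le\xi(ky')$, the second coset contains at most half of the first. By \eqref{far}, we get $D(x,x')\ge1/25$ for every $x'$. Hence $r_\ba(\omega_s)\ge(1-1/m)/25\ge1/50$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
We first reduce to the Cantor set. Embed $T$ in the Hilbert cube, and extend $\trianglelefteq$ by adding the diagonal of the cube. The result is again a $\sigma$-compact quasi-order. Pull it back along a continuous surjection from $\{0,1\}^{\mathbb N}$. This surjection has a Borel right inverse, so we may assume that $T=\{0,1\}^{\mathbb N}$.

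Write $\trianglelefteq$ as an increasing union of closed sets $R_k$, $k\ge1$. Apply Proposition \ref{graph} to $R_k$ with $m=2^k$, and denote the resulting objects by $H^{(k)}$, $Y^{(k)}$ and $\omega_{t,k}$. Let $G=\bigoplus_kH^{(k)}$ act coordinatewise on $W=\prod_kY^{(k)}$, and put $\omega_t=\bigotimes_k\omega_{t,k}$. Each $g\in G$ moves only finitely many coordinates, so $\omega_t$ is quasi-invariant. An invariant function does not depend on the first $n$ coordinates, for any $n$, so it is constant by the zero-one law. Thus $\omega_t$ is ergodic. By Proposition \ref{transfer}, it remains to show that
\[ (W,\omega_s)\to(W,\omega_t)\iff s\trianglelefteq t. \]

Suppose that $s\trianglelefteq t$. Then $(s,t)\in R_k$ for all large $k$. By Proposition \ref{graph}(a), there are $H^{(k)}$-equivariant Markov operators $K_k$ with $\sum_k\|K_k\omega_{s,k}-\omega_{t,k}\|<\infty$. For $\rho\in L^1(W,\omega_s)$, let $\rho_l$ be its marginal on the first $l$ coordinates, and put
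\[ K^{(l)}\rho=(K_1\otimes\cdots\otimes K_l)\rho_l\otimes\bigotimes_{k>l}\omega_{t,k}. \]
This is a Markov operator into $L^1(W,\omega_t)$, and it commutes with $H^{(1)},\dots,H^{(l)}$. If the density of $\rho$ depends only on the first $n$ coordinates and $l>n$, then
\[ \|K^{(l)}\rho-K^{(l-1)}\rho\|\le\|\rho\|\,\|K_l\omega_{s,l}-\omega_{t,l}\|. \]
Such $\rho$ are dense. Hence $K^{(l)}$ converges strongly to a $G$-equivariant Markov operator.

Suppose that $s\trianglelefteq t$ fails. Then $s\ne t$, and by transitivity there is no $R_k$-path from $s$ to $t$, for any $k$. Let $\ba_k$ be the test on $H^{(k)}\subseteq G$ given by Proposition \ref{graph}(b). It involves only the $k$-th coordinate, so
\[ r_{\ba_k}(\omega_s)=r_{\ba_k}(\omega_{s,k})\ge\frac1{50},\qquad r_{\ba_k}(\omega_t)=r_{\ba_k}(\omega_{t,k})\le2^{-k}. \]
By Proposition \ref{crit}, there is no equivariant Markov operator $L^1(W,\omega_s)\to L^1(W,\omega_t)$. The last assertion of the theorem follows from {\bf 1.6}.
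\end{proof}

\section{The complexity of cb-isomorphism of preduals}

\begin{proof}[Proof of Theorem \ref{thB}]
By Lemma \ref{borel}, the generators $\{\ba:r_\ba(\omega_\M)\ge1/k\}$ of $\I(\M)$ depend on $\M$ in a Borel way. Theorem \ref{thA} therefore reduces both relations to the corresponding relations between ideals.

For the converse, note that inclusion is a closed partial order on the compact space of subsets of $\mathbb N$. Theorem \ref{thC} provides a Borel family of factors $\N_S$, $S\subseteq\mathbb N$, such that $\N_S\preceq\N_{S'}$ if and only if $S\subseteq S'$. Given generators of an ideal, take successive unions to obtain an increasing sequence $(S_n)$, and assign to it the algebra $\bigoplus_n\N_{S_n}$. This assignment is Borel. The flow of the direct sum is the disjoint union of the ergodic flows $X_n$ of the summands.

Let $(S_n')$ be a second such sequence, with flows $X_n'$. We claim that $\bigsqcup_nX_n\to\bigsqcup_nX_n'$ if and only if for every $n$ there is $k$ with $X_n\to X_k'$. Sufficiency is clear. For necessity, restrict a given equivariant Markov operator to $L^1(X_n)$, and choose a non-zero component $K:L^1(X_n)\to L^1(X_k')$ of the restriction. By ergodicity, $K^*1$ is a non-zero constant, so a multiple of $K$ is a Markov operator.

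By Proposition \ref{flow}, we conclude that $\bigoplus_n\N_{S_n}\preceq\bigoplus_n\N_{S'_n}$ if and only if every $S_n$ is contained in some $S_k'$. This is inclusion of the generated ideals. By {\bf 1.6}, the same map reduces equality of ideals to cb-isomorphism of preduals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}{\rm(a)}]
By {\bf 1.10} and Lemma \ref{borel}, there is a Polish topology generating the Borel structure in which the countably many functions $\M\mapsto r_\ba(\omega_\M)$ are continuous. The flow of a factor is ergodic, also under the dense subgroup $\log\mathbb Q_+$. By Proposition \ref{flow} and the last assertion of Proposition \ref{crit},
\[ \M\preceq\N\iff\exists\,C\in\mathbb N\ \ \forall\,\ba\in\mathbb T:\quad r_\ba(\omega_\M)\le Cr_\ba(\omega_\N)+\tfrac12. \]
This is an $F_\sigma$ condition. By {\bf 1.6}, so is $\M_*\cb\N_*$.
\end{proof}

For part (b) we use a Baire category argument in the spirit of Hjorth's theory of turbulence \cite{Hj}, which was applied to pure states in \cite{Fa}. Let $\mathfrak A=\bigotimes_{k\ge1}M_2(\mathbb C)$, and let $\mathfrak A_l$ be the product of the first $l$ factors. Let $P$ be the Polish space of pure states of $\mathfrak A$, with the weak$^*$ topology. The unitary group $\mathcal U$ of $\mathfrak A$ is Polish in the norm topology. It acts continuously on $P$ by $u\phi=\phi(u^*\cdot u)$.

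\begin{lemma}\label{generic}
Let $F:P\to\R^{\mathbb N}$ be a Borel map such that $F(\phi)-F(u\phi)\in\ell^\infty$ for all $\phi\in P$ and $u\in\mathcal U$. Then $\{(\phi,\psi):F(\phi)-F(\psi)\in\ell^\infty\}$ is non-meager in $P\times P$.
\end{lemma}

\begin{proof}
Choose a dense $G_\delta$ set $D_0\subseteq P$ on which $F$ is continuous. The pairs $(\phi,u)$ with $\phi,u\phi\in D_0$ form a dense $G_\delta$ subset of $P\times\mathcal U$. It is covered by the relatively closed sets
\[ \{(\phi,u):\|F(\phi)-F(u\phi)\|_\infty\le n\},\qquad n\ge1. \]
By Baire's theorem, there are $n$ and non-empty open sets $O\subseteq P$ and $V\subseteq\mathcal U$ such that this inequality holds whenever $\phi\in O$, $u\in V$ and $\phi,u\phi\in D_0$. We may take $O$ to consist of the pure states whose restriction to some fixed $\mathfrak A_{l_0}$ lies in a given open convex set of states. By the Kuratowski--Ulam theorem, the set
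\[ D=\{\phi\in D_0:u\phi\in D_0\text{ for comeager many }u\in\mathcal U\} \]
is comeager.

Choose a non-empty open set $V_1\subseteq V$ and an integer $L\ge1$ such that $V_1w\subseteq V$ for all $w\in\mathcal U$ with $\|w-1\|\le\pi/(2L)$. For such $w$ we have
\begin{equation}\label{small}
\|F(\chi)-F(w\chi)\|_\infty\le2n\qquad\text{whenever }\chi,w\chi\in O\cap D.
\end{equation}
Indeed, pick $u\in V_1$ with $uw\chi\in D_0$. Then both $F(\chi)$ and $F(w\chi)$ are within distance $n$ of $F(uw\chi)$.

Let $\phi,\psi\in O\cap D$ and $l\ge l_0$. Choose unit vectors $\xi_0,\eta_0\in\mathbb C^{2^l}\otimes\mathbb C^{2^l}$ whose vector states restrict to $\phi$ and $\psi$ on $\mathfrak A_l$. Put $\xi=\xi_0\otimes e_0$ and $\eta=\eta_0\otimes e_1$, where $e_0,e_1$ is the standard basis of $\mathbb C^2$. Let $w\in\mathfrak A_{2l+1}$ be the rotation from $\xi$ towards $\eta$ through the angle $\pi/(2L)$. Let $\chi$ be the product of the vector state of $\xi$ and a pure state of the remaining tensor factors. On $\mathfrak A_l$ we have
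\[ w^j\chi=\cos^2\Big(\frac{j\pi}{2L}\Big)\phi+\sin^2\Big(\frac{j\pi}{2L}\Big)\psi, \]
so $w^j\chi\in O$ for $0\le j\le L$.

Since $D$ is comeager, we can perturb $\chi$ to a pure state $\chi_l$ such that $w^j\chi_l\in O\cap D$ for $0\le j\le L$. We can also arrange that $\chi_l$ and $\chi_l'=w^L\chi_l$ are within $1/l$ of $\phi$ and $\psi$, respectively, on $\mathfrak A_l$. By \eqref{small}, $\|F(\chi_l)-F(\chi_l')\|_\infty\le2nL$. Letting $l\to\infty$ and using the continuity of $F$ on $D_0$, we obtain $\|F(\phi)-F(\psi)\|_\infty\le2nL$. This holds on the non-meager set $(O\cap D)\times(O\cap D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}{\rm(b)}]
Identify the diagonal subalgebra of $\mathfrak A$ with $C(W)$, where $W=\{0,1\}^{\mathbb N}$. Let $G=\bigoplus_k\Z/2\Z$ act on $W$ by changing coordinates. Its $k$-th generator $g_k$ is implemented by the self-adjoint unitary $x_k=e_{01}+e_{10}$ in the $k$-th tensor factor. Let $p_k$ be the projection $e_{00}$ in that factor. Fix numbers $c_g>0$ with $\sum_{g\in G}c_g=1$. For $\phi\in P$, let $\nu_\phi$ be the measure on $W$ defined by $\phi$, and put $\omega_\phi=\sum_gc_g\,g\nu_\phi$.

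The algebra $\mathfrak A$ is generated by $C(W)$ and the $x_k$. Therefore the class of $\omega_\phi$ is the spectral measure class of $C(W)$ in the GNS representation of $\phi$. It follows that $\omega_\phi$ is equivalent to $\omega_{u\phi}$ for all $u\in\mathcal U$. Moreover, $\omega_\phi$ is ergodic, since the representation is irreducible. Let $(\M_\phi)_{\phi\in P}$ be the factors given by Proposition \ref{transfer}. Then $(\M_\phi)_*\cb(\M_{u\phi})_*$ for all $u$.

If (b) were false, {\bf 1.11} would give a Borel map $F:P\to\R^{\mathbb N}$ such that
\[ F(\phi)-F(\psi)\in\ell^\infty\iff(\M_\phi)_*\cb(\M_\psi)_*. \]
By Lemma \ref{generic}, the set of these pairs would be non-meager. We show that it is meager.

For each $n$, consider the pairs $(\phi,\psi)$ such that $\phi(x_k)>1-1/n$ and $\psi(p_k)>1-1/n$ for some $k\ge n$. They form an open set. This set is dense, because any state of $\mathfrak A_l$ extends to a pure state of $\mathfrak A_{2l}$, which can be tensored with any pure product state. So for comeager many pairs there are $k_n\to\infty$ with $\phi(x_{k_n})\to1$ and $\psi(p_{k_n})\to1$.

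For such a pair, $\|x_{k_n}\phi-\phi\|\to0$, and hence $\|g_{k_n}\omega_\phi-\omega_\phi\|\to0$. On the other hand, $\omega_\psi(\{w:w_{k_n}=0\})\to1$, because each $g\in G$ changes only finitely many coordinates. The tests $\ba_n=(\frac12\delta_0,\frac12\delta_{g_{k_n}})$ therefore satisfy $r_{\ba_n}(\omega_\phi)\to\frac12$ and $r_{\ba_n}(\omega_\psi)\to0$. By Propositions \ref{crit} and \ref{transfer}, the relation $\M_\phi\preceq\M_\psi$ fails. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
The equivalence relation $E_1$ is $\sigma$-compact. By Theorem \ref{thC}, it is Borel reducible to cb-isomorphism of preduals of hyperfinite type III$_0$-factors. So (a) follows from {\bf 1.11}. By {\bf 1.6}, {\bf 1.8} and Proposition \ref{flow}, the Banach space relations in (b) coincide with the corresponding operator space relations on hyperfinite type III algebras.
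\end{proof}

\begin{rem}
Theorem \ref{thC} does not extend to all $F_\sigma$ quasi-orders on Polish spaces. If it did, Theorem \ref{thD}(a) would yield a universal $F_\sigma$ equivalence relation, and Wang \cite{Wa} has shown that there is none.
\end{rem}

\begin{rem}
Theorem \ref{thB} identifies the Borel degree of the classification problem for hyperfinite type III algebras. For factors, Theorems \ref{thC} and \ref{thD} show that the relation is $F_\sigma$ in a suitable topology and lies strictly above every $\sigma$-compact equivalence relation. We have not identified its degree with that of a previously studied relation.
\end{rem}

\end{document}
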